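\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\HH}{{\rm HH}_1}

\begin{document}

\title{Small subcoalgebras and isomorphisms of free Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary coalgebra $C$ over an algebraically closed field, we find the least dimension of a subcoalgebra of the free Hopf algebra on $C$ which is not contained in the span of $1$ and the antipode iterates of $C$. We do the same for the free Hopf algebras with bijective antipode and with $S^{2d}={\rm id}$, for all $d$ and in all characteristics. When $C$ has no grouplike elements, we also compute the dimensions of all simple subcoalgebras, and show that the free Hopf algebra on $C$ determines $C$ and has the same automorphism group.
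\end{abstract}

\maketitle

\section*{Introduction}

Takeuchi (\cite{Ta}) attached to every coalgebra $C$ over a field $k$ a free Hopf algebra $H(C)$. It has a variant $H_\infty(C)$ with bijective antipode (\cite{Sc}) and variants $H_d(C)$ with $S^{2d}={\rm id}$ (\cite{Ch1}); we write $\tilde H(C)$ for any of these. Using the bases of Nichols and Schauenburg (\cite{Ni,Sc}), Chirv\u asitu proved that for $C=M_n(k)^*$, $n>1$, a non-zero subcoalgebra of $\tilde H(C)$ of dimension at most $n^2$ is either $k$ or some $S^r(C)$ (\cite[Theorem 2.1]{Ch1}). The case $d=1$, $n=2$, ${\rm char}(k)>0$ is excluded there.

Subsequent work has concerned simple comodules. For a matrix coalgebra these are labeled by words, and the Grothendieck ring is free (\cite{Ch2}). For $d=1$ this extends results of Banica and Bichon in the cosemisimple case (\cite{Ba,Bi2}), and Bichon and Riche gave models for the simple comodules in any characteristic (\cite{BR}). Knowing the simple comodules, however, says nothing about small subcoalgebras which are not cosemisimple. These become the main difficulty once $C$ itself is not cosemisimple.

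Here we prove the optimal form of Chirv\u asitu's theorem, for all coalgebras and with no excluded cases. Let $k$ be algebraically closed, and suppose that the smallest simple $C$-comodule has dimension $n\ge2$. If $\tilde H\ne H_1$, every subcoalgebra of $\tilde H(C)$ of dimension less than $(n^2-1)^2$ lies in $k+\sum_rS^r(C)$, and some subcoalgebra of dimension $(n^2-1)^2$ does not. For $H_1$ the threshold is $(n^2-1)^2$, $(n^2-2)^2$ or $2$, and we determine which; the last value occurs exactly when the first Hochschild homology of $C$ is non-zero. The principal step has no dimension restriction: barring that homological obstruction, the position of a subcoalgebra in the word length filtration is decided by its coradical. We do not describe the whole lattice of subcoalgebras.

Section \ref{se:1} sets up the notation and constructs a basis of $\tilde H(C)$, adapted to word length, for any $C$ without grouplike elements.

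Section \ref{se:2} contains the results just described, together with the dimensions of all simple comodules. For $\tilde H\ne H_1$ these are products of Chebyshev numbers, independent of the characteristic.

In Section \ref{se:3} we deduce that, in the absence of grouplike elements, every isomorphism $H(C)\to H(G)$ comes from an isomorphism of coalgebras $C\to G$.

Section \ref{se:4} settles the case excluded in \cite{Ch1}, where exceptional subcoalgebras were found in characteristics $2$ and $3$. There are in fact infinitely many in every positive characteristic, and we list them.

\section{Preliminaries}\label{se:1}

The field $k$ has characteristic $p\ge0$, and is algebraically closed unless we say otherwise. Comodules are right comodules, and we write $\Delta(c)=c'\ot c''$, omitting the summation sign. Our reference for coalgebras is \cite{Mo}. We call $\tilde H=H_1$ the {\it involutive} case.

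Let $R$ be $\mb N$, $\mb Z$ or $\mb Z/2d$ for $\tilde H=H$, $H_\infty$ or $H_d$ respectively. For $r\in R$, let $C^r$ be a copy of $C$ if $r$ is even and of $C^{\rm cop}$ if $r$ is odd. Put $E=E_C=\bigoplus_rC^r$, and let $S:C^r\to C^{r+1}$ be the identity of the underlying space. For $c\in E$, set
\[
u(c)=c'\ot Sc'',\qquad v(c)=Sc'\ot c'',\qquad \tilde u=u-\ve,\qquad \tilde v=v-\ve .
\]
Then $\tilde H(C)$ is the tensor algebra $T(E)$ modulo the ideal generated by $\tilde u(E)$ and $\tilde v(E)$ (\cite{Ta,Sc,Ch1}). This presentation is valid over any field and commutes with field extensions. The image $F_\ell$ of the tensors of length at most $\ell$ is a subcoalgebra, with $F_0=k$ and $F_1=k+\sum_rS^r(C)$. We put $F_{-1}=0$.

For $\br=(r_1,\dots,r_\ell)\in R^\ell$, the elements of the coalgebra $E^\br=C^{r_1}\ot\dots\ot C^{r_\ell}$ are said to have {\it type} $\br$. If $r_{t+1}=r_t+1$, let $U_t\subseteq E^\br$ be the subspace obtained by placing $u(C^{r_t})$ in positions $t,t+1$. If $r_t=r_{t+1}+1$, define $D_t$ in the same way from $v(C^{r_{t+1}})$. Let $U=\sum U_t$ and $D=\sum D_t$.

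We write $\HH(C)=\ker\delta^1/{\rm im}\,\delta^0$, where $\delta^0:C\to C^{\ot2}$ and $\delta^1:C^{\ot2}\to C^{\ot3}$ are given by
\begin{align*}
\delta^0(c)&=c'\ot c''-c''\ot c',\\
\delta^1(x\ot y)&=x'\ot x''\ot y-x\ot y'\ot y''+x''\ot y\ot x'
\end{align*}
(see \cite{Do}). For finite-dimensional $C$ this is the dual of the first Hochschild homology group of the algebra $C^*$. Thus it vanishes for matrix coalgebras, but not for the dual of $M_n(k[X]/(X^2))$. Note that
\begin{equation}\label{eq:delta}
\delta^1(\Delta c)=c''\ot c'''\ot c'.
\end{equation}
Over any field, we call $C$ {\it admissible} if $C\ot\bar k$ has no grouplike elements and, in the involutive case only, $\HH(C)=0$.

For the rest of this section, $C$ has no grouplike elements. For each simple subcoalgebra $\alpha$, choose matrix generators $\alpha_{ij}$, $1\le i,j\le n_\alpha$; all the $n_\alpha$ are at least $2$. Choose also a coalgebra retraction $\pi$ of $C$ onto its coradical $C_0$ (\cite[Theorem 5.4.2]{Mo}). It makes $C$ a semisimple $C_0$-bicomodule. Decompose $C$ into simple bicomodules, compatibly with the coradical filtration and with $C=C_0\oplus\ker\pi$, and let $\mc P^0$ be the set of summands. Each $x\in\mc P^0$ has a {\it degree} (its level in the coradical filtration), simple coalgebras $\lambda(x)$, $\rho(x)$ coacting on its left and right, and a standard basis $x_{ij}$, $i\le n_{\lambda(x)}$, $j\le n_{\rho(x)}$. The summands of degree $0$ are the $\alpha$.

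The comultiplication is a bicomodule map $C\to C\,\square_{C_0}C$. The cotensor product of summands $y,z$ vanishes unless $\rho(y)=\lambda(z)$, and in that case it is simple, with standard basis $\sum_ay_{ia}\ot z_{aj}$. By Schur's lemma, the vector space $B^0$ with basis $\mc P^0$ is therefore a coalgebra (the basic coalgebra of $C$) in such a way that
\[
\Delta(x_{ij})=\sum_ax'_{ia}\ot x''_{aj}.
\]
Every term $y\ot z$ of $\Delta(x)$ has $\lambda(y)=\lambda(x)$, $\rho(y)=\lambda(z)$ and $\rho(z)=\rho(x)$. The $\alpha$ are grouplike in $B^0$, and for $x$ of positive degree
\begin{equation}\label{eq:tri}
\Delta(x)=\lambda(x)\ot x+x\ot\rho(x)+(\text{terms }y\ot z,\ 0<\deg y,\deg z<\deg x).
\end{equation}

\begin{remark}\label{re:morita}
We have $\HH(B^0)\cong\HH(C)$. Indeed, the map $C\to B^0$ sending $x_{11}$ to $x$ and the other $x_{ij}$ to $0$ is comultiplicative. On a finite-dimensional subcoalgebra $G$, it is dual to the inclusion $fG^*f\subseteq G^*$ for a full idempotent $f$. This inclusion induces an isomorphism on Hochschild homology by Morita invariance (\cite[\S1.2]{Lo}). Now take the direct limit over $G$.
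\end{remark}

Form $B^r$, $B^\br$, $S$, $u$, $v$ and the subspaces $U_t(B),D_t(B)\subseteq B^\br$ from $B^0$ just as we did from $C$. Let $\mc P$ be the union of the bases $\mc P^r$ of the $B^r$. We index the resulting basis $x_{ij}$, $x\in\mc P$, of $E$ so that $S(x_{ij})=(Sx)_{ji}$. The elements of $\mc P$ of degree $0$ will be called {\it letters}; they correspond to the simple subcoalgebras of $E$.

For $b=x_1\ot\dots\ot x_\ell$ with $x_t\in\mc P$, we write $b_{\bi\bj}$ for the monomial $(x_1)_{i_1j_1}\cdots(x_\ell)_{i_\ell j_\ell}$, with {\it row vector} $\bi$ and {\it column vector} $\bj$. We set it equal to $0$ if some index is out of range, and extend the notation linearly in $b$. The indices $1$ and $2$ are never out of range. We have $\Delta(b_{\bi\bj})=\sum_{\mathbf a}b'_{\bi\mathbf a}\ot b''_{\mathbf a\bj}$ and
\begin{equation}\label{eq:uv}
u(x_{ij})=\sum_ax'_{ia}(Sx'')_{ja},\qquad v(x_{ij})=\sum_a(Sx')_{ai}x''_{aj}.
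\end{equation}

Let $\tau(r)$ be $1$ for even $r$ and $2$ for odd $r$. An index of a generator of type $r$ is {\it high} if it equals $\tau(r)$. The idea of letting the distinguished index depend on parity comes from \cite{Ch2}, which treats matrix coalgebras. In a position of type $r$, well-order the positive integers so that $\tau(r)$ is the largest. Well-order each $\mc P^r$ compatibly with degree. Order monomials by length, and monomials $b_{\bi\bj}$ of the same type by comparing $(\bi,\bj,b)$ lexicographically. This is a semigroup partial order with the descending chain condition.

Let $x\in\mc P^r$, and put $\beta=\rho(x)$, $\tau=\tau(r)$, $\bar\tau=\tau(r+1)$. By \eqref{eq:tri} and \eqref{eq:uv}, the leading monomials of $\tilde u(x_{ij})$ and $\tilde v(x_{ij})$ are, respectively,
\begin{equation}\label{eq:lead}
x_{i\tau}(S\beta)_{j\tau}\qquad\text{and}\qquad(Sx)_{\bar\tau i}\beta_{\bar\tau j}.
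\end{equation}

\begin{proposition}\label{pr:basis}
The algebra $\tilde H(C)$ has a basis consisting of the monomials which avoid the subwords \eqref{eq:lead} and, in the involutive case, certain products of two generators of positive degree. Moreover $F_1=k\oplus E$, and
\[
F_\ell/F_{\ell-1}=\bigoplus_{\br\in R^\ell}E^\br/(U+D).
\]
\end{proposition}

\begin{proof}
We use the diamond lemma (\cite[Theorem 1.2]{Be}). For each ambiguity we must show that the two multiples of relations involved differ by a combination of multiples of relations with smaller leading monomials.

In the first monomial of \eqref{eq:lead}, the column index is high in the first factor and not in the second. So two such monomials cannot overlap. Row indices show the same for the second kind. The remaining overlaps are
\[
x_{i\tau}(S\beta)_{\bar\tau\tau}\beta_{\bar\tau j}\qquad\text{and}\qquad(Sx)_{\bar\tau i}\beta_{\bar\tau\tau}(S\beta)_{j\tau}.
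\]
Coassociativity gives the following two identities in $T(E)$:
\begin{align*}
\sum_a\tilde u(x'_{ia})\,x''_{aj}&=\sum_ax'_{ia}\,\tilde v(x''_{aj}),\\
\sum_a(Sx')_{ai}\,\tilde u(x''_{aj})&=\sum_a\tilde v(x'_{ia})\,(Sx'')_{ja}.
\end{align*}
In each identity, take the terms with $x'\ot x''=x\ot\beta$, with $a=\bar\tau$ on the left and $a=\tau$ on the right. These are the two multiples of relations in the corresponding overlap. All other terms have smaller leading monomials, so the overlaps resolve.

Outside the involutive case, the two kinds of leading monomials have different types and there are no further ambiguities. In the involutive case there is one more family: when $\lambda(x)=\rho(x)$, the relations $\tilde u(x_{\tau\tau})$ and $\tilde v((Sx)_{\tau\tau})$ have the same leading monomial. For such $x$, put
\begin{equation}\label{eq:z}
z(x)=\sum_i\big(\tilde u(x_{ii})-\tilde v((Sx)_{ii})\big)=\sum_{i,a}\big(x'_{ia}(Sx'')_{ia}-x''_{ia}(Sx')_{ia}\big).
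\end{equation}
By \eqref{eq:tri}, only generators of degree strictly between $0$ and $\deg x$ survive on the right. For each of the two types, choose a basis of the span of the $z(x)$ with distinct leading monomials, and add it to our relations. The first equality in \eqref{eq:z} now resolves the ambiguity, since $z(x)$ and the summands with $i\ne\tau$ involve only smaller monomials.

A new leading monomial is a product of two generators of positive degree, so it is not among \eqref{eq:lead}. Both indices of its first factor are high, and neither index of its second factor is. In every leading monomial, old or new, the first factor has a high index and the second has an index which is not high. Hence no new overlaps arise, and the irreducible monomials form a basis.

Reductions do not increase length, so the irreducible monomials of length $\ell$ form a basis of $F_\ell/F_{\ell-1}$. Those of type $\br$ span $E^\br/(U+D)$, which gives the last assertions.
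\end{proof}

\section{Main results}\label{se:2}

We state the three theorems and a consequence first, and prove the theorems afterwards. Define polynomials $[m]_X$ and $\la m\ra_X$ in $\mb Z[X]$ by
\[
[m]_X=\xi^{m-1}+\xi^{m-3}+\dots+\xi^{1-m},\qquad\la m\ra_X=\xi^m+\xi^{-m},\qquad X=\xi+\xi^{-1}.
\]
Thus $[2]_X=X$, $[3]_X=X^2-1$ and $[m+1]_X=X[m]_X-[m-1]_X$. For real $X\ge2$, both families are non-decreasing in $m$ and in $X$.

\begin{theorem}\label{th:main}
Let $C$ be any non-zero coalgebra, and let $n$ be the least dimension of a simple $C$-comodule. The least dimension $\mu$ of a subcoalgebra of $\tilde H(C)$ not contained in $k+\sum_rS^r(C)$ is as follows.
\begin{enumerate}
\item[(a)] If $n=1$, then $\mu=1$.
\item[(b)] If $n\ge2$ and $\tilde H\ne H_1$, then $\mu=(n^2-1)^2$.
\item[(c)] If $n\ge2$, $\tilde H=H_1$ and $\HH(C)\ne0$, then $\mu=2$.
\item[(d)] If $n\ge2$, $\tilde H=H_1$ and $\HH(C)=0$, then $\mu=(n^2-2)^2$ when $p>0$ and either $n=2$ or $p\mid n$. Otherwise $\mu=(n^2-1)^2$.
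\end{enumerate}
In case (b), and in case (d) with $p=0$, the least dimension of a subcoalgebra not contained in $F_{\ell-1}$ is $[\ell+1]_n^2$ for every $\ell\ge1$.
\end{theorem}

The next result reduces this to a question about simple subcoalgebras.

\begin{theorem}\label{th:corad}
Let $C$ be admissible and $m\ge0$. A subcoalgebra of $\tilde H(C)$ whose coradical lies in $F_m$ is itself contained in $F_m$.
\end{theorem}

Suppose that $C$ has no grouplike elements. A letter $\alpha$ gives a comodule $V_\alpha=k^{n_\alpha}$, with coaction $e_j\mapsto\sum_ie_i\ot\alpha_{ij}$. By \eqref{eq:uv}, the {\it cup} $k\to V_\alpha\ot V_{S\alpha}$, $1\mapsto\sum_a e_a\ot e_a$, and the {\it cap} $V_{S\alpha}\ot V_\alpha\to k$, $e_i\ot e_j\mapsto\delta_{ij}$, are comodule maps.

For a word $w=\alpha_1\cdots\alpha_\ell$ in the letters, put $|w|=\ell$ and $V_w=V_{\alpha_1}\ot\dots\ot V_{\alpha_\ell}$. Call $t$ an {\it ascent} if $\alpha_{t+1}=S\alpha_t$, and a {\it descent} if $\alpha_t=S\alpha_{t+1}$. These conditions are equivalent in the involutive case and mutually exclusive otherwise. Let $N_w\subseteq V_w$ be the sum of the images of the cups at the ascents, and let $Z_w\subseteq V_w$ be the joint kernel of the caps at the descents. Set
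\[
L_w={\rm im}\,(Z_w\to V_w/N_w),
\]
and let $C(w)$ be the coefficient coalgebra of $L_w$. A word is {\it monotone} if all $t<\ell$ are ascents or all are descents. Its letters then have a common size $n_\alpha$, which we denote by $n(w)$.

\begin{theorem}\label{th:simple}
Suppose that $C$ has no grouplike elements.
\begin{enumerate}
\item[(a)] The $L_w$ form a complete list, without repetition, of the simple $\tilde H(C)$-comodules. The simple subcoalgebra $C(w)$, of dimension $(\dim L_w)^2$, lies in $F_{|w|}$ and meets $F_{|w|-1}$ trivially.
\item[(b)] Let $\tilde H\ne H_1$. Then
\[
\dim L_w=\min\prod_{j=1}^s\big[\,|w_j|+1\,\big]_{n(w_j)},
\]
the minimum being over all factorizations $w=w_1\cdots w_s$ into non-empty monotone words. For a minimizing factorization, $L_w\cong L_{w_1}\ot\dots\ot L_{w_s}$.
\item[(c)] Let $\tilde H=H_1$. Then $L_w\cong L_{w_1}\ot\dots\ot L_{w_s}$, where the $w_j$ are the maximal monotone factors of $w$. Let $w$ be monotone of length $m$, with $n(w)=n$. If $p=0$, then $\dim L_w=[m+1]_n$. If $p>0$, let $f$ be the least positive integer with $p\mid[f]_n$, and put $f_0=1$ and $f_i=fp^{i-1}$ for $i\ge1$. Write $m=\sum m_if_i$, with $0\le m_0<f$ and $0\le m_i<p$ for $i\ge1$. Then
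\[
\dim L_w=\prod_{i\ge0}[m_i+1]_{\la f_i\ra_n}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For matrix coalgebras, the labeling by words in (a) is due to \cite{Ch2}. Part (c) is a numerical form of the known reduction to $SL_q(2)$ (\cite{Bi1,Bi2,BR}). The definition of $L_w$ is the usual one for quasi-hereditary coalgebras. The closest precedent for (b) is the work of Raedschelders and Van den Bergh (\cite{RV}), who factor the simple comodules of the Manin Hopf algebra of $k[x,y]$ as tensor products in characteristic zero.

The preprint of \cite{Ch2} also states a formula for the classes of the simple comodules when $\tilde H\ne H_1$ (the journal version may differ). We do not use it, and it does not always agree with (b). For the word of type $(0,1,0,1)$ it gives dimension $n^4-n^2$, whereas (b) gives $(n^2-1)^2$.
\end{remark}

\begin{remark}\label{re:fields}
By scalar extension, the lower bounds in Theorem \ref{th:main} hold over any field, with $n$ computed for $C\ot\bar k$. For $C=M_n(k)^*$, $n>1$, the $L_w$ are defined over $k$, so all three theorems hold as stated over any field.
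\end{remark}

The following consequence generalizes the description of endomorphisms in \cite[Proposition 2.3]{Ch1}. There is no restriction on the dimension of $G$.

\begin{corollary}
Let $C\neq0$ be admissible, and let $G$ be a coalgebra whose simple subcoalgebras all have dimension less than $\mu$. Then the Hopf algebra maps $\tilde H(G)\to\tilde H(C)$ correspond bijectively to the coalgebra maps $G\to k\oplus\bigoplus_rC^r$.
\end{corollary}

\begin{proof}
Such Hopf algebra maps correspond to coalgebra maps $\phi:G\to\tilde H(C)$. Theorem \ref{th:main} gives $\phi(G_0)\subseteq F_1$. The coradical of $\phi(G)$ lies in $\phi(G_0)$ (\cite[Corollary 5.3.5]{Mo}), so $\phi(G)\subseteq F_1$ by Theorem \ref{th:corad}.
\end{proof}

We begin the proofs with the computation behind Theorem \ref{th:corad}.

\begin{lemma}\label{le:kernel}
Let $C$ be admissible, and fix a type $\br$. Let $I$ be a set of positions $t$ with $r_t=r_{t+1}+1$, and $J$ a set of positions $t$ with $r_{t+1}=r_t+1$. Suppose that neither set contains two consecutive integers. Put $D_I=\sum_{t\in I}D_t(B)$ and $U_J=\sum_{t\in J}U_t(B)$. Then the kernel of the map
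\[
\Phi:B^\br\to(B^\br/D_I)\ot(B^\br/U_J)
\]
induced by $\Delta$ is contained in $D_I+U_J$.
\end{lemma}

\begin{proof}
Join $t$ to $t+1$ by an edge for each $t\in I$, and by an edge for each $t\in J$. The map $\Phi$ is the tensor product of the analogous maps for the components of this graph. The kernel of a tensor product of linear maps is the sum of the individual kernels, each tensored with the other domains. So we may assume that the graph is connected. It is then either a path whose edges lie alternately in $I$ and $J$, or a double edge.

Consider a path with $m$ vertices. The types alternate between some $r$ and $r+1$, with the edges of $J$ going from $r$ to $r+1$ and those of $I$ going back. Use $S$ to identify every factor with the vector space $A=B^r$, and write all coproducts in $A$. The subspace attached to any edge is then obtained by placing $\Delta(A)$ at that edge. Up to the order of the tensor factors, $\Phi$ is
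\[
b_1\ot\dots\ot b_m\mapsto b_1'\ot[b_1''\ot b_2']\ot\dots\ot[b_{m-1}''\ot b_m']\ot b_m'',
\]
where brackets denote classes modulo $\Delta(A)$. Apply
\[
\partial(x\ot y)=\ve(x)y-x\,\ve(y)
\]
to each bracket and $\ve$ to the last factor, and expand. Choosing the first summand of $\partial$ everywhere returns $b_1\ot\dots\ot b_m$. In any other term, let $t$ be the first bracket at which the second summand is chosen. That term has $b_t'\ot b_t''$ in positions $t,t+1$. So the composite map is the identity modulo $D_I+U_J$, which proves the claim for paths.

A double edge occurs only in the involutive case. Interchanging the two factors if necessary, we may take $\br=(0,1)$. With $A=B^0$, we have $U_J=\Delta(A)$ and $D_I=\Delta^{\rm op}(A)$. Let $b=\sum x\ot y$ lie in $\ker\Phi$; its coproduct is $\sum(x'\ot y'')\ot(x''\ot y')$. To the first pair apply $\partial$, which kills $D_I$. To the second apply $a\ot c\mapsto a\ot c-\ve(c)\Delta(a)$, which kills $U_J$. We obtain
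\[
\sum\big(\ve(y)\,x'\ot x''\ot x'''-x'\ot x''\ot y-y\ot x'\ot x''+y''\ot x\ot y'\big)=0.
\]
Move the first tensor factor to the end. By \eqref{eq:delta}, the result says that $\delta^1(b-\Delta c)=0$, where $c=\sum x\,\ve(y)$. Since $\HH(A)=0$ by Remark \ref{re:morita}, we get $b-\Delta c\in{\rm im}\,\delta^0\subseteq U_J+D_I$.
\end{proof}

The next argument develops the one in \cite{Ch1}, where a coproduct is tested on an alternating vector of middle indices. We keep track of indices through weights in a free group, as is done for cosovereign Hopf algebras in \cite{BR}.

\begin{proof}[Proof of Theorem \ref{th:corad}]
Let $\Gamma$ be the free group on $\gamma_1,\gamma_2,\dots$. The coalgebra map $C\to k\Gamma$ given by $\pi$ followed by $\alpha_{ij}\mapsto\delta_{ij}\gamma_i$ extends to a Hopf algebra map $\tilde H(C)\to k\Gamma$. Every comodule thus acquires a $\Gamma$-grading. The left and right coactions give $T(E)$ and $\tilde H(C)$ two gradings, by {\it row weight} and {\it column weight}. A generator $x_{ij}$ of type $r$ has row weight $\gamma_i^{(-1)^r}$ and column weight $\gamma_j^{(-1)^r}$. All weights of $F_m$ have reduced length at most $m$.

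Let $G$ be a subcoalgebra with coradical in $F_m$. Every composition factor of the comodule $G$ embeds in that coradical. Hence all column weights of $G$ have length at most $m$.

Suppose that some $g\in G$ lies in $F_\ell\setminus F_{\ell-1}$, with $\ell>m$. By Proposition \ref{pr:basis}, $g$ has a non-zero component in $E^\br/(U+D)$ for some $\br\in R^\ell$. Decompose $E^\br=\bigoplus E_{\bi\bj}$ according to row and column vectors. Among the representatives $h\in E^\br$ of that component, choose one for which the largest pair $(\bi,\bj)$ occurring in $h$ is as small as possible. Write the component of $h$ in $E_{\bi\bj}$ as $b_{\bi\bj}$, where $b\in B^\br$ is obtained by erasing the indices from its monomials.

Put $\tau_t=\tau(r_t)$ and $\bt=(\tau_1,\dots,\tau_\ell)$. The weight $\gamma$ attached to $\bt$ is a product of the elements $\gamma_1$ and $\gamma_2^{-1}$, so it has length $\ell$. No other index vector for the type $\br$ has this weight. The part of $\Delta(g)$ with column weight $\gamma$ in the first factor and row weight $\gamma$ in the second vanishes, because $\Delta(g)\in G\ot G$. Let $\Delta_\bt(h)$ be the part of $\Delta(h)$ with middle index vector $\bt$. Passing to $F_\ell/F_{\ell-1}$, we find
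\[
\Delta_\bt(h)\in(U+D)\ot E^\br+E^\br\ot(U+D).
\]
By \eqref{eq:uv}, $U$ and $D$ are graded by both weights, and the column weights of $U$ and the row weights of $D$ have length less than $\ell$. Therefore
\begin{equation}\label{eq:long}
\Delta_\bt(h)\in D\ot E^\br+E^\br\ot U.
\end{equation}

Define
\begin{align*}
I&=\{t\ :\ r_t=r_{t+1}+1,\ i_t=i_{t+1}=\tau_t\},\\
J&=\{t\ :\ r_{t+1}=r_t+1,\ j_t=j_{t+1}=\tau_t\}.
\end{align*}
Neither set contains two consecutive integers, since $\tau_t\ne\tau_{t+1}$ for $t\in I\cup J$. We claim that
\begin{equation}\label{eq:claim}
\Delta(b)\in D_I\ot B^\br+B^\br\ot U_J.
\end{equation}

The homogeneous relations $v(x_{ij})$, taken by themselves, have no ambiguities. Reduction by them is thus a linear map $\nu_D$ on $E^\br$ with kernel $D$. Each reduction preserves the column vector and does not increase the row vector. A monomial of $E_{\bi\bt}$ can be reduced only at a position $t\in I$. By \eqref{eq:uv}, the resulting change in the $E_{\bi\bt}$-component becomes an element of $D_t(B)$ when the indices are erased. The same statements hold for reduction $\nu_U$ by the $u(x_{ij})$, with rows and columns interchanged and with $J$, $U_t(B)$ in place of $I$, $D_t(B)$.

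By \eqref{eq:long}, $(\nu_D\ot\nu_U)\Delta_\bt(h)=0$. Consider the component of this expression in $E_{\bi\bt}\ot E_{\bt\bj}$. Since $(\bi,\bj)$ is the largest pair in $h$, only $\Delta_\bt(b_{\bi\bj})=b'_{\bi\bt}\ot b''_{\bt\bj}$ contributes to it. After erasing indices, that component is congruent to $\Delta(b)$ modulo $D_I\ot B^\br+B^\br\ot U_J$. This proves \eqref{eq:claim}.

Lemma \ref{le:kernel} now gives $b\in D_I+U_J$. Let $t\in I$ and $c\in D_t(B)$, and let $\bi(a)$ be $\bi$ with the entries in positions $t,t+1$ replaced by $a$. Then $\sum_ac_{\bi(a)\bj}\in D$ by \eqref{eq:uv}. Here $\bi(\tau_t)=\bi$, and $\bi(a)<\bi$ for all other $a$. The analogous statement holds for $t\in J$ and $c\in U_t(B)$. So, modulo $U+D$, we can replace $b_{\bi\bj}$ by terms with smaller index pairs. This contradicts the choice of $h$.
\end{proof}

The hypothesis on $\HH$ cannot be dropped, even for $m=0$.

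\begin{lemma}\label{le:prim}
If $C$ has no grouplike elements and $\HH(C)\ne0$, then $H_1(C)$ has a non-zero primitive element.
\end{lemma}

\begin{proof}
Let $\zeta=\sum x\ot y$ lie in $\ker\delta^1$ but not in ${\rm im}\,\delta^0$, and put $h=\sum xS(y)\in H_1(C)$. Apply the map $a\ot b\ot c\mapsto a'S(c)\ot a''S(b)$ to the equation $\delta^1\zeta=0$. Since $x'S(x'')=\ve(x)=x''S(x')$ in $H_1(C)$, we get $h\ot1-\Delta(h)+1\ot h=0$.

Suppose $h=0$. Proposition \ref{pr:basis}, for the type $(0,1)$, gives $\zeta\in\Delta(C)+\Delta^{\rm op}(C)$. So $\zeta=\delta^0a+\Delta c$ for some $a,c\in C$. Then $\delta^1\Delta c=0$, and \eqref{eq:delta} forces $c=0$. This contradicts the choice of $\zeta$.
\end{proof}

We turn to the simple comodules.

\begin{proof}[Proof of Theorem \ref{th:simple} (a)]
Let $w$ have length $\ell$ and type $\br$, and define $\bt$ as above. By \eqref{eq:uv}, the coefficient map $e_\bi^*\ot e_\bj\mapsto w_{\bi\bj}$ of $V_w$ induces a map
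\begin{equation}\label{eq:coef}
Z_w^*\ot(V_w/N_w)\to F_\ell/F_{\ell-1}.
\end{equation}
The space $V_w/N_w$ is spanned by the $e_\bj$ for which no ascent has $j_t=j_{t+1}=\tau_t$. Likewise, $Z_w^*$ is spanned by the $e_\bi^*$ for which no descent has $i_t=i_{t+1}=\tau_t$. The corresponding $w_{\bi\bj}$ belong to the basis of Proposition \ref{pr:basis}. So both spanning sets are bases, \eqref{eq:coef} is injective, and its images for different $w$ of length $\ell$ are independent.

The vector $e_\bt$ lies in $Z_w$ and is one of the basis vectors of $V_w/N_w$, so $L_w\ne0$. Modulo $F_{\ell-1}$, the coefficient map of $L_w$ is the restriction of \eqref{eq:coef} to $L_w^*\ot L_w$, which is injective. Hence $L_w$ is simple, $C(w)\cap F_{\ell-1}=0$, and the $C(w)$ are distinct.

The comodule $V_w/Z_w$ embeds in, and $N_w$ is a quotient of, a direct sum of comodules $V_{w'}$, where $w'$ arises from $w$ by deleting two adjacent letters. Consequently:
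\begin{itemize}
\item[$(*)$] every composition factor of $V_w$, apart from one copy of $L_w$, is a composition factor of such a $V_{w'}$.
\end{itemize}
By induction, these other factors are of the form $L_y$ with $|y|<\ell$. Finally, every simple comodule embeds in $\tilde H(C)$, which is a quotient of $\bigoplus_\ell E^{\ot\ell}$, and the composition factors of $E$ are the $V_\alpha$. So every simple comodule occurs in some $V_w$, and the list is complete.
\end{proof}

Applying $(*)$ to each tensor factor of $V_{w_1}\ot\dots\ot V_{w_s}$, we also see that
\begin{itemize}
\item[$(**)$] $L_{w_1\cdots w_s}$ is a composition factor of $L_{w_1}\ot\dots\ot L_{w_s}$, and all other factors have shorter labels.
\end{itemize}

Fix $V=k^n$, $n\ge2$. Let $Q_m$ be the quotient of $V^{\ot m}$ by the images of the cups in all adjacent positions, and let $K_m\cong Q_m^*$ be the joint kernel of all the caps. By the proof above, $Q_m$ has a basis indexed by the vectors $\bj$ with no $j_t=j_{t+1}=\tau_t$, where the $\tau_t$ alternate between $1$ and $2$. Exactly $\dim Q_{m-1}$ of these vectors end in $\tau_m$. Hence $\dim Q_{m+1}=n\dim Q_m-\dim Q_{m-1}$, and
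\[
\dim Q_m=\dim K_m=[m+1]_n.
\]

\begin{lemma}\label{le:turn}
The map $\omega_{a,b}:Q_a\ot K_{b+1}\to Q_{a+1}\ot K_b$ induced by the identity of $V^{\ot(a+b+1)}$ is injective for $a\le b$ and surjective for $a\ge b$. The same holds for its mirror image $K_{b+1}\ot Q_a\to K_b\ot Q_{a+1}$.
\end{lemma}

\begin{proof}
This is clear if $a=0$ or $b=0$. Otherwise, a cup on the right and a cap on the left give sequences
\[
0\to Q_{a-1}\to Q_a\ot V\to Q_{a+1}\to0,\qquad0\to K_{b+1}\to V\ot K_b\to K_{b-1}\to0.
\]
The first is right exact and the second left exact by definition, so both are exact by dimension. Thus $P=Q_a\ot V\ot K_b$ has subspaces $P_1=Q_a\ot K_{b+1}$ and $P_2=Q_{a-1}\ot K_b$. The map $P_1\to P/P_2$ is $\omega_{a,b}$. The map $P_2\to P/P_1$ is $\omega_{a-1,b-1}$, because a cup followed by the neighboring cap is the identity. Both maps have kernel $P_1\cap P_2$ and cokernel $P/(P_1+P_2)$, so the result follows by induction. For the mirror image, reverse the tensor factors.
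\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simple} (b)]
For monotone $w$, the space $L_w$ is $Q_{|w|}$ or $K_{|w|}$. In view of $(**)$, it is enough to find one factorization into monotone words with $L_w\cong\bigotimes L_{w_j}$. At a position which is neither an ascent nor a descent, $Z_w$, $V_w/N_w$ and $L_w$ all split as tensor products. So we may assume that there is no such position.

Then $w$ is covered by maximal runs which are alternately ascending and descending. Two consecutive runs share one letter, which we call a {\it turn}. Given a set $T$ of turns, assign each turn in $T$ to its ascending run and each other turn to its descending run. This cuts $w$ into monotone pieces, some possibly empty. Let $Y_T$ be the tensor product of their simple comodules. For a turn $x\notin T$, the identity of $V_w$ induces a comodule map $Y_T\to Y_{T\cup\{x\}}$. Adding the turns one at a time, in any order, factors the canonical map as
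\[
Z_w\twoheadrightarrow Y_\emptyset\to\dots\to Y_{\{\text{all turns}\}}\hookrightarrow V_w/N_w.
\]

The map $Y_T\to Y_{T\cup\{x\}}$ is $\omega_{a,b}$ or its mirror image, tensored with identities. Here $b+1$ is the length of the descending piece containing $x$, and $a$ is the length of the ascending piece about to receive it. Put $\sigma_T(x)=a-b$. Adding another turn to $T$ raises $\sigma_T(x)$ by $1$ if that turn is next to $x$ in the sequence of turns, and leaves it unchanged otherwise.

Starting from $T=\emptyset$, add turns with $\sigma_T(x)\ge0$ for as long as there are any. All these maps are surjective by Lemma \ref{le:turn}. We arrive at a set $T_0$ such that $\sigma_{T_0}(x)\le-1$ for every $x\notin T_0$. Now add the remaining turns from left to right. When $x$ is reached, at most one of its neighbors has been added since $T_0$, so $\sigma_T(x)\le0$. All these maps are therefore injective. Hence the image $L_w$ of the composite is isomorphic to $Y_{T_0}$.
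\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simple} (c)]
The tensor product decomposition is obtained as in (b). For monotone $w$ of length $m$, we need the rank of $K_m\to Q_m$.

For an invertible matrix $M$, let $\mc B(M)$ be the universal Hopf algebra preserving the bilinear form with matrix $M$. Choose $q\in k$ with $q^2+nq+1=0$, and let $M_q=\left(\begin{smallmatrix}0&1\\-q^{-1}&0\end{smallmatrix}\right)$, so that $\mc B(M_q)=\mc O(SL_q(2))$. By \cite[Theorem 1.1]{Bi1}, valid in every characteristic, the comodule categories of $\mc O(SL_q(2))$ and $\mc B(I_n)$ are monoidally equivalent.

The equivalence takes the fundamental comodule $W=k^2$ to $V=k^n$. Indeed, it is the cotensor product with an algebra generated by a $2\times n$ matrix $(z_{ij})$ whose entries $z_{1j}$ are linearly independent (\cite[\S\S3--4]{Bi1}). So $e_j\mapsto\sum_ie_i\ot z_{ij}$ embeds $V$ in the image of $W$, which is simple.

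Up to scalars, the only comodule maps $W\ot W\to k$ and $k\to W\ot W$ are the form $M_q$ and $1\mapsto e_2\ot e_1-q\,e_1\ot e_2$. They must correspond to the cap and the cup. So ${\rm im}(K_m\to Q_m)$ corresponds to the analogous image $L$ formed from $W$.

The analogue of $Q_m$ is the degree $m$ part of the quantum plane $e_2e_1=qe_1e_2$. The analogue of $K_m$ has a basis $\kappa_0,\dots,\kappa_m$, where $\kappa_j=\sum q^{{\rm inv}(\bj)}e_\bj$. This sum is over the $\bj\in\{1,2\}^m$ with $j$ entries equal to $2$, and ${\rm inv}$ counts inversions. The image of $\kappa_j$ in the quantum plane is $\binom mj_{q^2}e_1^{m-j}e_2^j$, with a Gaussian binomial coefficient. So $L$ has character $\sum\xi^{m-2j}$, summed over the $j$ with $\binom mj_{q^2}\ne0$.

If $p=0$, then $q^2$ is $1$ or not a root of unity, and all $j$ occur. Let $p>0$. In $k$ we have $[a]_n=(-q)^{1-a}(1+q^2+\dots+q^{2a-2})$, and $q$ lies in a finite field. So $f$ exists: it is the order of $q^2$ if $q^2\ne1$, and $p$ otherwise. Expand $j=\sum j_if_i$ in the same way as $m$. Lucas' theorem and its $q$-analogue give
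\[
\binom mj_{q^2}=\binom{m_0}{j_0}_{q^2}\prod_{i\ge1}\binom{m_i}{j_i},
\]
which is non-zero precisely when $j_i\le m_i$ for all $i$.

Thus the character of $L$ is $\chi(\xi+\xi^{-1})$, where $\chi(X)=[m+1]_X$ if $p=0$, and $\chi(X)=\prod_i[m_i+1]_{\la f_i\ra_X}$ if $p>0$. The simple $\mc O(SL_q(2))$-comodules are classified by their highest weights (\cite[Chapter 8]{PW}), so characters determine classes in the Grothendieck ring. Hence $[L]=\chi([W])$. Transport this identity through the equivalence and take dimensions to get $\dim L_w=\chi(n)$.
\end{proof}

All the pieces of the main theorem are now in place.

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) Let $g\in C$ be grouplike. The Hopf algebra map $\tilde H(C)\to k[\xi^{\pm1}]$ extending $c\mapsto\ve(c)\xi$ sends $F_1$ into the span of $1,\xi,\xi^{-1}$. So the grouplike element $g^2$ is not in $F_1$.

(c) Lemma \ref{le:prim} gives a primitive element $h\ne0$. The coalgebra $k+kh$ has coradical $k$, so it is not contained in the direct sum of coalgebras $F_1=k\oplus E$. Thus $\mu\le2$. By Theorem \ref{th:simple}, the only grouplike element of $H_1(C)$ is $1$, so $\mu=2$.

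(b), (d) Here $C$ is admissible. By Theorems \ref{th:corad} and \ref{th:simple} (a), a subcoalgebra fails to lie in $F_{\ell-1}$ exactly when it contains some $C(w)$ with $|w|\ge\ell$. So we must minimize $\dim L_w$ over such words.

Suppose that $\tilde H\ne H_1$ or $p=0$. We have $[a+1]_n[b+1]_n\ge[a+b+1]_n$, because $Q_a\ot Q_b$ surjects onto $Q_{a+b}$. Theorem \ref{th:simple} therefore gives $\dim L_w\ge[\ell+1]_n$, with equality for a monotone word of length $\ell$ with $n(w)=n$. This proves the last assertion of the theorem, and $\ell=2$ gives $\mu=(n^2-1)^2$.

Suppose that $\tilde H=H_1$ and $p>0$, and let $|w|\ge2$. Then $\dim L_w$ is a product of numbers $[a+1]_N$ with $a\ge1$ and $N\ge n$. It is at least $n^2-1$ unless there is a single factor and that factor has $a=1$. In this remaining case $w$ is monotone, of length $f_i$ for some $i\ge1$, and $\dim L_w=\la f_i\ra_N$ with $N=n(w)\ge n$. There are three possibilities.
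\begin{itemize}
\item If $N=2$, then $n=2$ and $\dim L_w=2=n^2-2$.
\item If $N\ge3$ and $f_i\ge3$, then $\dim L_w\ge N^3-3N\ge n^2-1$.
\item If $N\ge3$ and $f_i=2$, then $p\mid N$ and $\dim L_w=N^2-2$. This is less than $n^2-1$ only for $N=n$.
\end{itemize}
This gives the lower bounds in (d). To attain them, take a letter $\alpha$ with $n_\alpha=n$. If $n=2$, use the monotone word of length $p$ starting with $\alpha$. If $n>2$, use the word $\alpha\,(S\alpha)$, whose simple comodule has dimension $n^2-2$ when $p\mid n$ and $n^2-1$ otherwise.
\end{proof}

\section{Isomorphisms between free Hopf algebras}\label{se:3}

Theorem \ref{th:corad} allows us to recover the generators of a free Hopf algebra, however large the simple comodules of $C$ may be. In this section $k$ is an arbitrary field.

\begin{theorem}\label{th:iso}
Let $C$ be admissible and let $G$ be any coalgebra. Restriction is a bijection from the Hopf algebra isomorphisms $\tilde H(C)\to\tilde H(G)$ to the coalgebra isomorphisms $E_C\to E_G$ commuting with $S$.

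In particular, if $C\ot\bar k$ has no grouplike elements, then every isomorphism $H(C)\to H(G)$ is induced by a unique coalgebra isomorphism $C\to G$, and ${\rm Aut}\,H(C)\cong{\rm Aut}\,C$.
\end{theorem}

\begin{proof}
By the presentation of $\tilde H$, an isomorphism $E_C\to E_G$ commuting with $S$ extends uniquely. So for the first statement we must show that a Hopf algebra isomorphism $\phi$ maps $E_C$ onto $E_G$. For this we may assume $k=\bar k$.

By Theorem \ref{th:simple}, $\tilde H(C)$ has no grouplike element other than $1$. By Theorem \ref{th:corad} with $m=0$, it has no non-zero primitive element. The same is then true of $\tilde H(G)$. So $G$ is admissible, by Theorem \ref{th:main} (a) and Lemma \ref{le:prim}.

Let $\phi_*$ be the induced equivalence of comodule categories. For a letter $\alpha$, write $\phi_*V_\alpha\cong L_{\psi(\alpha)}$; the word $\psi(\alpha)$ is non-empty. Extend $\psi$ to a homomorphism of free monoids. We claim that $\phi_*L_w\cong L_{\psi(w)}$ for every $w$. By $(**)$, $L_{\psi(w)}$ is a composition factor of $\phi_*V_w$. If it were not $\phi_*L_w$, then by $(*)$ it would occur in $\phi_*V_{w'}$ for some $w'$ obtained by deleting two letters. This is impossible by $(**)$, since $|\psi(w')|<|\psi(w)|$.

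It follows that $\psi$ is an isomorphism of free monoids, so it sends letters to letters. Hence $\phi(E_C)$ has the same coradical as $E_G$. By Theorem \ref{th:corad}, $\phi(E_C)\subseteq k\oplus E_G$. A subcoalgebra of a direct sum of coalgebras is the sum of its intersections with the summands, so $\phi(E_C)\subseteq E_G$. The same argument for $\phi^{-1}$ gives equality.

For $\tilde H=H$ we have $E_C=C\oplus S(E_C)$, and $C$ is the only subcoalgebra complementary to $S(E_C)$. The same holds for $G$. Since $\phi$ commutes with $S$, we get $\phi(C)=G$.
\end{proof}

\begin{example}
Grouplike elements cannot be allowed in Theorem \ref{th:iso}. Let $C$ have a basis $g,h,x,y$, with $g,h$ grouplike and $x,y$ both $(g,g)$-primitive. Define $G$ in the same way, except that $y$ is $(h,h)$-primitive. Then $C\not\cong G$. However, a coalgebra map from either one to a Hopf algebra amounts to two grouplike elements and two primitive elements. Hence $\tilde H(C)\cong\tilde H(G)$.
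\end{example}

\section{What happens for $H_1(M_2(k)^*)$ in characteristic $p$?}\label{se:4}

Let $k$ be any field of characteristic $p>0$, and let $C=M_2(k)^*$. There are two letters, $\alpha$ and $S\alpha$, and the monotone words are the alternating ones. For such a word $w$, let $X^w$ be the $2\times2$ matrix $(w_{\bi\bj})$, where $\bi$ and $\bj$ range over the two vectors $(1,2,1,\dots)$ and $(2,1,2,\dots)$ of length $|w|$.

\begin{proposition}\label{pr:wild}
The non-zero subcoalgebras of $H_1(M_2(k)^*)$ of dimension at most $4$ are $k$ and the spans of the entries of the matrices $X^w$, where $w$ is alternating of length $p^i$, $i\ge0$. These spans are distinct $2\times2$ matrix coalgebras.

The non-trivial Hopf algebra endomorphisms of $H_1(M_2(k)^*)$ are exactly the maps $X^\alpha\mapsto PX^wP^{-1}$, with $w$ as above and $P\in PGL_2(k)$.
\end{proposition}

\begin{proof}
By Remark \ref{re:fields}, the results of Section \ref{se:2} apply. We have $[m]_2=m$ and $\la m\ra_2=2$, so $f=p$ in Theorem \ref{th:simple} (c). The dimension of $L_w$ is thus the product of the numbers $a+1$, where $a$ runs over the base $p$ digits of the lengths of the maximal alternating factors of $w$. It equals $2$ exactly when $w$ is alternating of length $p^i$.

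For such $w$, the two vectors $e_\bj$ with $\bj$ alternating lie in $Z_w$, and the two dual functionals vanish on $N_w$. They give dual bases of $L_w$ and $L_w^*$, with coefficient matrix $X^w$. A subcoalgebra of dimension at most $4$ either contains such a $C(w)$, and then equals it, or has coradical in $k$, and then lies in $k$ by Theorem \ref{th:corad}.

An endomorphism is the same as a coalgebra map from $M_2(k)^*$. Its image is $k$ or one of these $C(w)$, and the Skolem--Noether theorem gives the last statement.
\end{proof}

\begin{remark}
The words of length $p$, for $p=2$ and $p=3$, give the examples in \cite[Section 4]{Ch1}. Remark 2.2 of the preprint of \cite{Ch1} asserts, without proof, that there are no exceptions in other characteristics. Proposition \ref{pr:wild} corrects this assertion. The theorems of that paper exclude the present case and are unaffected.
\end{remark}

\end{document}
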